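\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\seq}{\subseteq}
\newcommand{\heq}{\textnormal{heq}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\inda}{\ind^{\!\!\textnormal{a}}}
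\newcommand{\indb}{\ind^{\!\!\textnormal{b}}}
\newcommand{\indd}{\ind^{\!\!\textnormal{d}}}

\title[Short proofs of separation and full existence]{Short proofs of metric separation and full existence for hyperimaginary independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conant and Hanson that algebraic independence in continuous logic, and bounded-closure independence for hyperimaginaries, satisfy full existence. The proof consists of one maximal choice and one coheir extension. It needs no form of Neumann's Lemma, no definable pseudometrics, and no indiscernibles, and it also yields Hanson's generalization to ultraimaginaries. Separately, we give a one-paragraph proof of the metric version of P. M. Neumann's Lemma, with the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

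Throughout, $\M$ is a monster model of a complete theory $T$, which may be discrete or continuous. For small sets $A,B,C$, \textbf{algebraic independence} (in $\M$) and \textbf{bounded-closure independence} (in $\M^{\heq}$) are the relations
\begin{align*}
A\inda_C B &\quad\Leftrightarrow\quad \acl(AC)\cap\acl(BC)=\acl(C),\\
A\indb_C B &\quad\Leftrightarrow\quad \bdd(AC)\cap\bdd(BC)=\bdd(C).
\end{align*}
A relation $\ind$ has \textbf{full existence} if, whatever $A,B,C$ are, $A'\ind_C B$ holds for some $A'\equiv_C A$.

In discrete logic, full existence for $\inda$ is a well-known consequence of P. M. Neumann's separation lemma \cite{Neu} (see also \cite[Proposition 1.5]{Adgeo}). Goldbring asked whether it persists in continuous logic (see \cite[Question 1.1]{CH}), and Adler \cite[Question A.8]{Adthesis} asked the same about $\indb$. Both questions were settled by the following result \cite[Theorem 4.3, Corollary 4.9]{CH}.

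\begin{theorem}[Conant--Hanson]\label{thm:main}
In every discrete or continuous theory, both $\inda$ and $\indb$ have full existence.
\end{theorem}

We know of two earlier proofs. Conant and Hanson adapt the induction in \cite{BBMN} to obtain a metric form of Neumann's Lemma, whose uniform estimates allow a compactness argument for $\inda$. To reach $\indb$, they reduce to countable hyperimaginaries, construct definable pseudometrics for these, and pass to an expansion by continuous imaginaries. Hanson \cite{Han} later proved a stronger theorem, about ultraimaginaries, using the indiscernible trees of Kaplan and Ramsey.

The underlying difficulty is that $x\neq b$ is not a closed condition in these settings, so one cannot avoid infinitely many elements $b$ by a direct appeal to compactness. The idea of this paper is to use a different closed condition. To keep $b$ out of a model $N$, we name some $b'\neq b$ and require that $b$ and $b'$ have the same type over $N$. This is a partial type in $N$, and any collection of such requirements passes from $N$ to any realization of a coheir over $N$. So we can always add one more requirement, and Zorn's Lemma does the rest. The argument reads the same in discrete and continuous logic, and it uses nothing about the structure of hyperimaginaries beyond their definition. Coheirs are due to Lascar and Poizat \cite{LP}, and the maximal choice is in the spirit of their use of the fundamental order.

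Theorem \ref{thm:main} is proved in Sections \ref{sec:a} and \ref{sec:b}. We also recover the other main results of \cite{CH}. Section \ref{sec:PMN}, which is not needed for anything after it, proves the metric separation lemmas and improves the constant $\frac13$ to the optimal $\frac12$. Section \ref{sec:d} deduces that dividing independence implies $\inda$ and $\indb$.

\section{P. M. Neumann's Lemma for isometries}\label{sec:PMN}

Let $G$ be a group of isometries of a metric space $X$. As in \cite{CH}, a subset of $X$ is \emph{$\e$-bounded} if finitely many open balls $B_\e(x)$, with $x\in X$, cover it.

The next lemma is \cite[Lemma 3.1]{CH} with $\frac12$ in place of $\frac13$. The technique is borrowed from the combinatorics of groups, where it is known that any finite partition of $G$ has a cell $U$ such that finitely many left translates of $UU^{-1}$ cover $G$. See \cite{BF} for that result and for similar uses of invariant ideals.

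\begin{lemma}\label{lem:sep}
Let $P,Q\seq X$ be finite, and for each $p\in P$ let $\e_p>0$ be such that $Gp$ is not $\e_p$-bounded. Then some $g\in G$ satisfies $d(gp,Q)\geq\frac12\e_p$ for all $p\in P$.
\end{lemma}
\begin{proof}
By Zorn's Lemma, let $\cI$ be maximal among the proper ideals of subsets of $G$ that are invariant under left translation. Fix $p\in P$ and $q\in Q$, and suppose that
\[
U=\{g\in G: d(p,gq)<\tfrac12\e_p\}
\]
is not in $\cI$. By maximality, $G\setminus FU\in\cI$ for some finite $F\seq G$. For any $h\in G$ we have $hU\notin\cI$, so there are $f\in F$ and $g\in hU\cap fU$, and then $d(hp,fp)\leq d(hp,gq)+d(gq,fp)<\e_p$. This makes $Gp$ $\e_p$-bounded, a contradiction. So each of the finitely many sets $U$ is in $\cI$. Hence some $g$ lies in none of them, and $g^{-1}$ is as required.
\end{proof}

The version for compact sets \cite[Lemma 3.2]{CH} follows by passing to finite nets.

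\begin{corollary}
Suppose $K\seq X$ is compact and none of its points has a totally bounded orbit. Then, for some $\e>0$, every $\e$-bounded $D\seq X$ satisfies $d(gK,D)\geq\e$ for some $g\in G$.
\end{corollary}
\begin{proof}
For $p\in K$, choose $\delta_p>0$ so that $Gp$ is not $6\delta_p$-bounded. Take a finite $P\seq K$ with $K\seq\bigcup_{p\in P}B_{\delta_p}(p)$, and let $\e=\min_{p\in P}\delta_p$. If $D\seq\bigcup_{q\in Q}B_\e(q)$ with $Q$ finite, then Lemma \ref{lem:sep} gives $g$ with $d(gp,Q)\geq 3\delta_p$ for all $p\in P$. For $x\in B_{\delta_p}(p)$ we get $d(gx,D)\geq 3\delta_p-\delta_p-\e\geq\e$.
\end{proof}

\begin{remark}
The constant $\frac12$ cannot be increased. Let $G=\Z$ act on $X=\Z\times\{0,1,2\}$ by translating the first coordinate. Put $(m,0)$ at distance $1$ from $(n,1)$ when $n\geq m$, and from $(n,2)$ when $n<m$. Put all other pairs of distinct points at distance $2$. An open ball of radius $2$ meets $\Z\times\{1\}$ in a set bounded below and $\Z\times\{2\}$ in a set bounded above, so neither of these orbits is $2$-bounded. But for $P=\{(0,1),(0,2)\}$ and $Q=\{(0,0)\}$ we have $d(gP,Q)=1$ for all $g$.
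\end{remark}

\section{Independence in discrete and continuous logic}

\subsection{Review on models and coheirs}

We take $\M$ to be $\kappa$-saturated and strongly $\kappa$-homogeneous for a large $\kappa=\beth_\kappa$, and \emph{small} means of size less than $\kappa$. Tuples and parameter sets are small. A \emph{model} is a small elementary substructure of $\M$, which we identify with a tuple enumerating it. We use the following basic properties of algebraic closure (see \cite[Section 10]{BBHU} for the continuous case).

\begin{fact}\label{fact:acl}
An element of $\M$ is in $\acl(C)$ if and only if its $\Aut(\M/C)$-orbit is small. If $N$ is a model then $\acl(N)=N$.
\end{fact}

Given tuples $d,d'$ from $\M$, we write $d\equiv_x d'$ for the partial type in $x$ saying that $\varphi(x,d)$ and $\varphi(x,d')$ have the same value for every formula $\varphi$ without parameters. Our only tool is the existence of coheirs \cite{LP}, in the following form.

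\begin{fact}\label{fact:coheir}
Let $N$ be a model, and let $(d_i,d'_i)_{i\in I}$ be a small family of pairs of tuples with $d_i\equiv_N d'_i$. Then for any tuple $a$ there is $a'\equiv_N a$ such that $d_i\equiv_{a'}d'_i$ for all $i\in I$.
\end{fact}
\begin{proof}
Every tuple from $N$ satisfies all of the conditions $d_i\equiv_x d'_i$. Since $N\prec\M$, every finite part of $\tp(a/N)$ is satisfied by a tuple from $N$ (up to any given error, if $T$ is continuous). Apply compactness.
\end{proof}

\subsection{Full existence for $\inda$}\label{sec:a}

We treat algebraic independence first, since the idea is clearest here.

\begin{theorem}\label{thm:a}
For any $A,B,C\subset\M$ there is $A'\equiv_C A$ with $A'\inda_C B$.
\end{theorem}
\begin{proof}
Let $M\supseteq AC$ be a model and let $Z=\acl(BC)\setminus\acl(C)$. It is enough to find $N\equiv_C M$ disjoint from $Z$, since the copy $A'$ of $A$ in $N$ then has $\acl(A'C)\seq N$.

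By compactness and Zorn's Lemma, there is a maximal partial function $f$ from $Z$ to $\M$ such that $f$ has no fixed points and
\[
\Sigma(x)=\tp(M/C)\cup\bigcup_{z\in\dom f}\big(z\equiv_x f(z)\big)
\]
is consistent. Let $N$ realize $\Sigma$, and suppose $b\in N\cap Z$. Then $b\notin\dom f$, as $b\equiv_N f(b)$ would force $f(b)=b$.

Since $b\notin\acl(C)$, some $C$-conjugate of $b$ is outside $M$. Equivalently, there is $N'\equiv_C M$ with $b\notin N'$. Automorphisms over $N$ fix $C$ and $b$, so they preserve these two properties of $N'$. By Fact \ref{fact:coheir} we may therefore assume that $N'$ realizes $\Sigma$. As $b\notin N'=\acl(N')$, there is $b'\neq b$ with $b\equiv_{N'}b'$. Now $N'$ shows that $f$ can be extended by $b\mapsto b'$, contradicting maximality.
\end{proof}

\subsection{Full existence for $\indb$}\label{sec:b}

A \textbf{hyperimaginary} is the class $c_E$ of a tuple $c$ from $\M$ (a \emph{representative}) under an equivalence relation $E$ that is type-definable without parameters. A set $C\subset\M^{\heq}$ is small if its elements have representatives inside one small subset of $\M$. We write $\dcl(C)$ for the hyperimaginaries fixed by $\Aut(\M/C)$, and $\bdd(C)$ for those with small orbit. The symbol $\equiv_C$ denotes conjugacy under $\Aut(\M/C)$.

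A tuple of hyperimaginaries can be viewed as a single one. If $c_E$ enumerates $C$, then $x_F\equiv_C a_F$ is a type-definable condition on $x$, since it is equivalent to
\[
\exists y\,\exists z\,\big(yz\equiv ac\ \wedge\ F(x,y)\ \wedge\ E(z,c)\big).
\]

The next lemma takes the place of Fact \ref{fact:acl}. It is standard (compare \cite[Section 1]{Han}), and we include the proof.

\begin{lemma}\label{lem:bdd}
If a model $M$ contains representatives of the elements of $C\subset\M^{\heq}$, then $\bdd(C)=\bigcap_{N\equiv_C M}\dcl(N)$.
\end{lemma}
\begin{proof}
Let $a_E\in\bdd(C)$ and $N\equiv_C M$. Since $\Aut(\M/N)$ fixes $C$, the orbit of $a_E$ over $N$ is small. Choose representatives $a_i\equiv_N a$ for its elements. By Fact \ref{fact:coheir}, there is $a'\equiv_N a$ over which all $a_i$ have the same type. Then $E(a',a_i)$ holds for some $i$, and hence for all $i$. So the orbit is a single point.

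Conversely, if $a_E$ is in the intersection, then $\sigma(a_E)\in\dcl(M)$ for all $\sigma\in\Aut(\M/C)$. So $\sigma(a_E)$ is determined by $\tp(\sigma(a)/M)$, and the set of these types is small.
\end{proof}

We now repeat the argument of Theorem \ref{thm:a}. Instead of recording how automorphisms over $N$ move individual elements, we record how they move $M$. This deals with all hyperimaginary sorts at once.

\begin{theorem}\label{thm:b}
For any $A,B,C\subset\M^{\heq}$ there is $A'\equiv_C A$ with $A'\indb_C B$.
\end{theorem}
\begin{proof}
Let $M$ be a model containing representatives of the elements of $ABC$. It is enough to find $N\equiv_C M$ with $\dcl(N)\cap\dcl(M)\seq\bdd(C)$. Indeed, an automorphism over $C$ sending $M$ to $N$ sends $A$ to some $A'$, and Lemma \ref{lem:bdd} gives $\bdd(A'C)\seq\dcl(N)$ and $\bdd(BC)\seq\dcl(M)$.

For $N\equiv_C M$, set
\[
R(N)=\{\tp(\sigma(M)/M):\sigma\in\Aut(\M/N)\}\seq S_y(M).
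\]
A set $R\seq S_y(M)$ is contained in some $R(N)$ exactly when the partial type
\[
x\equiv_C M\ \wedge\ \bigwedge_{r\in R}\big(r(y_r)\ \wedge\ y_r\equiv_x M\big),
\]
in the variables $x$ and $(y_r)_{r\in R}$, is consistent. So by compactness and Zorn's Lemma we can choose $N\equiv_C M$ with $R(N)$ maximal under inclusion. For each $r\in R(N)$, fix $\sigma_r\in\Aut(\M/N)$ with $\sigma_r(M)\models r$.

Let $e\in\dcl(N)\cap\dcl(M)$. By Lemma \ref{lem:bdd}, we must show that $e\in\dcl(N')$ for any given $N'\equiv_C M$. Automorphisms over $N$ fix $C$ and $e$, so we are free to replace $N'$ by a conjugate over $N$. By Fact \ref{fact:coheir}, we may thus assume that $\sigma_r(M)\equiv_{N'}M$ for all $r\in R(N)$. Then $R(N)\seq R(N')$, and so $R(N)=R(N')$ by maximality.

It follows that any $\sigma\in\Aut(\M/N')$ has $\sigma(M)\equiv_M\sigma_r(M)$ for some $r\in R(N)$. In other words, $\sigma$ agrees on $M$ with $\tau\sigma_r$ for some $\tau\in\Aut(\M/M)$. Since $e\in\dcl(M)\cap\dcl(N)$, we get $\sigma(e)=\tau\sigma_r(e)=e$, as needed.
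\end{proof}

This completes the proof of Theorem \ref{thm:main}. Note that $\acl(D)=\bdd(D)\cap\M$ for $D\subset\M$, by Fact \ref{fact:acl}. So $\indb$ implies $\inda$ for subsets of $\M$, and Theorem \ref{thm:b}, which does not depend on Theorem \ref{thm:a}, already gives both assertions.

As in \cite{CH}, the \emph{extension} axiom follows. If $A\indb_C B$ and $D\supseteq B$, choose $A'\equiv_{BC}A$ with $A'\indb_{BC}D$. Then
\[
\bdd(A'C)\cap\bdd(DC)\seq\bdd(A'C)\cap\bdd(BC)=\bdd(C),
\]
so $A'\indb_C D$. The same computation applies to $\inda$.

\begin{remark}
Type-definability of equivalence relations was used only to express $x\equiv_C M$; everywhere else invariance was enough. So, with $C$ still hyperimaginary, the proofs of Lemma \ref{lem:bdd} and Theorem \ref{thm:b} go through unchanged when $A$ and $B$ consist of ultraimaginaries (classes of invariant equivalence relations) and $\dcl$ and $\bdd$ are computed among ultraimaginaries. This recovers Hanson's full existence theorem for bounded ultraimaginary independence \cite[Theorem 3.5, Corollary 3.6]{Han}.
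\end{remark}

\subsection{Dividing independence}\label{sec:d}

For tuples $a,b$ and a set $C$ in $\M^{\heq}$, write $a\indd_C b$ if every $C$-indiscernible sequence $(b_i)_{i<\omega}$ starting with $b$ admits some $a^*$ with $a^*b_i\equiv_C ab$ for all $i$. For completeness we derive \cite[Theorem 4.11, Corollary 4.13]{CH} from full existence. The strategy is that of \cite[Remark 4.12]{CH}, where it is traced to Kruckman. We need the usual consequence of the Erd\H{o}s--Rado Theorem \cite[Lemma 1.2]{BY}.

\begin{fact}\label{fact:ER}
For any $D\subset\M$ and tuple of variables $y$, there is a small $\lambda$ with the following property. Given any sequence $(d_i)_{i<\lambda}$ in $\M^y$, there is a $D$-indiscernible sequence $(d'_i)_{i<\omega}$ such that, for each $n$, $d'_0\ldots d'_n\equiv_D d_{i_0}\ldots d_{i_n}$ for some $i_0<\dots<i_n<\lambda$.
\end{fact}

\begin{corollary}
If $a\indd_C b$ then $a\indb_C b$. In particular, $\indd$ implies $\inda$ for subsets of $\M$.
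\end{corollary}
\begin{proof}
Let $e\in\bdd(aC)\cap\bdd(bC)$, and let $\mu$ be a small infinite cardinal greater than the size of the $\Aut(\M/aC)$-orbit of $e$. Theorem \ref{thm:b} produces sequences, of any small length, of pairwise $\indb_C$-independent $C$-conjugates of $b$. Apply Fact \ref{fact:ER} to representatives of the terms of such a sequence, over representatives of $C$. After stretching the result by compactness and conjugating over $C$, we have a $C$-indiscernible sequence $(b_i)_{i<\mu}$ with $b_0=b$ and $b_i\indb_C b_j$ for all $i<j$.

The conditions $xb_i\equiv_C ab$ are type-definable in a representative of $x$. Any finitely many of them are consistent, by indiscernibility and $a\indd_C b$. So there are $a^*$ and $\sigma_i\in\Aut(\M/C)$ with $\sigma_i(ab)=a^*b_i$ for all $i<\mu$. Each $\sigma_0^{-1}\sigma_i$ fixes $aC$, so by the choice of $\mu$ there are $i<j$ with $\sigma_i(e)=\sigma_j(e)$. This element belongs to $\bdd(b_iC)\cap\bdd(b_jC)=\bdd(C)$, and hence so does $e$.
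\end{proof}

\end{document}
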